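\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\an}[1]{\left\langle#1\right\rangle}
\newcommand{\mo}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mY}{\mathcal Y}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{\textbf{Carrollian ABJM Correlators at All Multiplicities\\ and the Fate of $SU(8)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Carrollian limit of the ABJM theory is a candidate hologram for four-dimensional flat space. Its correlators have been matched with bulk amplitudes up to four points, where a charge-dependent normalisation was left open. We derive the limit for any number $n\geq4$ of half-BPS operators of arbitrary fixed charges, at generic kinematics, including the normalisation and the first M-theory correction. At leading order the result is an $\mathcal N=8$ supergravity amplitude times an explicit polynomial in the $R$-symmetry polarisations, and it vanishes for odd $n$. The $R^4$ interaction generates five-point correlators, which we obtain in closed form for all charges. We then show that the $R$-symmetry is enhanced from $\mathfrak{so}(8)$ to $\mathfrak{su}(8)\oplus\mathfrak{so}(8)$ in the supergravity approximation, and that M-theory breaks the enhancement. In the stress tensor multiplet the breaking starts at exactly six points.
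\end{abstract}

\tableofcontents

\section{Introduction}

One way to look for a hologram of flat space is to start from a known AdS/CFT pair and send the AdS radius to infinity \cite{Polchinski,Susskind}. On the boundary this is a Carrollian limit, which turns holographic correlators into scattering amplitudes written at null infinity \cite{ANRY}; see \cite{Review} for a review. For four bulk dimensions the natural starting point is the duality between the ABJM theory and M-theory on AdS$_4\times S^7$ \cite{ABJM}.

Lipstein, Ruzziconi and Yelleshpur Srikant \cite{LRY} took this limit for the known two, three and four-point functions of half-BPS operators \cite{BZ,AZ}. They compared the four-point result with an 11D graviton amplitude with constant transverse polarisations, dressed by harmonics on $S^7$, and found agreement up to a factor depending on the charges. They also noticed that the contracted superconformal algebra has $R$-symmetry $\mathfrak{so}(8)$, whereas $\mathcal N=8$ supergravity has $\mathfrak{su}(8)$, and asked whether the boundary symmetry is enhanced. Later work has treated the Carrollian limit of the ABJM action \cite{BLMZ}, spinning operators \cite{Spin}, and momentum along the sphere, both for AdS$_5\times S^5$ \cite{Eden} and for higher-dimensional scalar fields \cite{Narra}. To our knowledge, the Carrollian ABJM correlators beyond four points and the question of enhancement have remained open.

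In this paper we address both. Since the higher-point correlators are not available at finite radius, we take the limit directly in the Witten diagrams that define them. The main result is \eqref{main}, which holds for all $n\geq4$ and all charges, includes the $R^4$ correction, and has no undetermined constants. The key input is the 11D wavefunction of a half-BPS operator. It is a position-dependent mixture of a transverse graviton, a volume fluctuation and a three-form, and these combine into one fixed scalar of $\mathcal N=8$ supergravity times a harmonic. In the supergravity approximation the correlator therefore factorises, as in \eqref{sugra}. The $R^4$ term spoils this factorisation and gives the five-point correlators \eqref{five}. Finally, we show that $\mathfrak{su}(8)$ emerges at leading order and is broken by the $R^4$ term, see \eqref{22224} and \eqref{six}.

We rely on several earlier ideas. High-frequency beams in AdS are known to probe a flat region \cite{Polchinski,Susskind,GGP,Penedones}. The factorised high-energy form of the four-point functions was found in \cite{AZ}, and such factors were interpreted as overlaps on the sphere in \cite{ABFZ,LRY}. The lowest four-point function was related to $\mathcal N=8$ supergravity and to $R^4$ in \cite{CPY}. The vanishing of a five-point flat limit was observed for AdS$_5\times S^5$ in \cite{GPZ}. The description of Kaluza--Klein (KK) modes as the lowest multiplet times scalar harmonics underlies \cite{MS}. Our treatment of $SU(8)$ violation adapts the method that Elvang and Kiermaier developed for string tree amplitudes \cite{EK}.

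Section \ref{sec:review} fixes conventions and assumptions, and section \ref{sec:wave} constructs the wavefunctions. Section \ref{sec:limit} derives the correlators and checks them against known four-point data. Section \ref{sec:R} deals with the $R$-symmetry, and section \ref{sec:concl} lists open problems. The three longer calculations are given in the appendices.

\section{Review}\label{sec:review}

\subsection{The ABJM theory at large $c_T$}

We take Chern--Simons level one. The AdS radius is $\ell$, and the sphere has radius $2\ell$ and volume $V_7$. The bulk action is $\frac1{2\kappa^2}\int\sqrt{-g}\,(R-\frac1{48}F^2)+\dots$, with $2\kappa^2=(2\pi)^5\ell_{11}^9$. To leading order in the central charge \cite{CPY},
\begin{equation}\label{constants}
\frac{\ell^9}{\ell_{11}^9}=\frac{3\pi c_T}{2^{11}},\qquad
\kappa_4^2\equiv\frac{\kappa^2}{V_7}=\frac{256\,\ell^2}{c_T}.
\end{equation}
The single-particle half-BPS operators $\mo_k(x,t)$, $k\geq2$, have dimension $\Delta=k/2$ and degree $k$ in a null vector $t\in\mathbb C^8$. Their two-point function is $t_{12}^k/(x_{12}^2)^{k/2}$, where $t_{ij}=t_i\cdot t_j$. Connected correlators have the expansion
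\begin{equation}\label{expansion}
\an{\mo_{k_1}\cdots\mo_{k_n}}=c_T^{1-n/2}\left(G^{(0)}+c_T^{-2/3}G^{(1)}+O(c_T^{-1})\right).
\end{equation}

We assume the standard holographic dictionary. Thus $G^{(0)}$ is the sum of tree-level Witten diagrams of 11D supergravity, and $G^{(1)}$ is the sum of tree diagrams with one insertion of the supersymmetric eight-derivative correction $R^4$. This correction starts at quartic order around flat space, where it multiplies the four-point amplitude by \cite{GGV,CPY}
\begin{equation}\label{R4}
1+\frac{\ell_{11}^6}{384}\,stu .
\end{equation}
Here $s_{ij}=-2p_i\cdot p_j$ and $(s,t,u)=(s_{12},s_{14},s_{13})$. Throughout, we keep the two terms displayed in \eqref{expansion} and send $\ell\to\infty$ in each, at fixed $\ell_{11}$ and $k_j$.

\subsection{Carrollian limit}\label{sec:carroll}

Write AdS$_4$ as $X^\mu X_\mu-(X^4)^2=-\ell^2$, with $X^\mu\in\mathbb R^{1,3}$, and let $X_0$ be the point $X^\mu=0$, $X^4=\ell$. We insert operators at the boundary points
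\begin{equation}\label{P}
P=\e\left(q^\mu-\frac{u^2}{2\ell^2}n^\mu,\,-\frac u\ell\right),\qquad
q=\frac1{\sqrt2}\big(1+z\bar z,\,z+\bar z,\,-i(z-\bar z),\,1-z\bar z\big),
\end{equation}
where $n=\partial_z\partial_{\bar z}q$, and $\e=+1$ or $-1$ for an outgoing or incoming operator. Then $-2P_i\cdot P_j=\e_i\e_j(2|z_{ij}|^2-u_{ij}^2/\ell^2)$. So $\ell\to\infty$ at fixed $(u,z,\bar z)$ is the Carrollian limit of \cite{ANRY,LRY}, with speed of light $1/\ell$.

If $s(X)$ is the canonically normalised AdS$_4$ field dual to $\mo_k$, then
\begin{equation}
\an{\mo_k(P)\,s(X)}=\frac{\sqrt{C_\Delta}}{\ell}\left(-\frac{2P\cdot X}{\ell}+i0\right)^{-\Delta},\qquad
C_\Delta=\frac{\Gamma(\Delta)}{2\pi^{3/2}\Gamma(\Delta-\frac12)} .
\end{equation}
The duplication formula gives
\begin{equation}\label{dup}
\frac{\sqrt{C_\Delta}}{\Gamma(\Delta)}=\frac{2^{k/2}}{2\pi\sqrt{2\Gamma(k-1)}} .
\end{equation}
It is therefore convenient to define the Carrollian operators by
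\begin{equation}\label{K}
\Phi_k=e^{i\pi k/4}\sqrt{2\Gamma(k-1)}\;\ell^{1-k/2}\,\mo_k,\qquad
\an{\Phi_k(P)\,s(X)}=\int_0^\infty\frac{d\lambda}{2\pi}\,\lambda^{k/2-1}e^{-i\lambda P\cdot X}.
\end{equation}
Up to a phase and a $k$-independent constant, this is the rescaling used in \cite{LRY}.

The limit is distributional. We integrate the $j$th operator over $(u,z,\bar z)$ against $\int d\om\,g_j(\om,z,\bar z)e^{i\e_j\om u}$, where $g_j$ is smooth and compactly supported in $\om>0$. We require the momenta $p_j=\e_j\om_jq_j$ in these supports to be \emph{generic}, meaning
\begin{equation}\label{generic}
p_I^2\neq0\quad\text{for }2\leq|I|\leq n-2,\qquad p_I=\sum_{j\in I}p_j .
\end{equation}
All limits below are meant in this sense. We make no claim about terms supported at zero energy or on a factorisation channel.

\section{Bulk wavefunctions}\label{sec:wave}

\subsection{Reduction in flat space}\label{sec:flat}

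Tree amplitudes of 11D supergravity with four-dimensional momenta are those of $\mathcal N=8$ supergravity \cite{CJ}. Of its 70 scalars, 35 are the internal components $A_{abc}$ of the three-form. The other 35 belong to the consistent subsector
\begin{equation}
ds^2=\mV^{-1}ds_4^2+g_{ab}(x)\,dy^ady^b,\qquad F=dy^a\wedge H_a(x),\qquad\mV=\sqrt{\det g_{ab}} .
\end{equation}
After dualising the three-forms $H_a$ to scalars $\chi^a$, its Lagrangian is
\begin{equation}\label{sigma}
2\kappa_4^2\mathcal L=R-\tfrac14\tr(g^{-1}\partial g)^2-\tfrac12(\partial\ln\mV)^2-\tfrac12\mV^{-2}g_{ab}\,\partial\chi^a\partial\chi^b
=R-\tfrac14\tr(\mT^{-1}\partial\mT)^2 .
\end{equation}
To write the second form we add an eighth direction, with unit vector $Z$, and define a symmetric unimodular $8\times8$ matrix $\mT$ by
\begin{equation}\label{T}
w\cdot\mT^{-1}w=\mV^{-1/2}g_{ab}(w^a-\chi^aw^Z)(w^b-\chi^bw^Z)+\mV^{3/2}(w^Z)^2,\qquad \mT_{ZZ}=\mV^{-3/2}.
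\end{equation}

Set $\mT=e^\Lambda$ with $\Lambda=2\kappa_4\phi$, so that $\phi$ has kinetic term $-\frac12\tr(\partial\phi)^2$. To linear order the 11D fields are
\begin{equation}\label{lift}
h_{\mu\nu}=\tfrac23\Lambda_{ZZ}\,g_{\mu\nu},\qquad
h_{ab}=-\Lambda_{ab}-\tfrac13\Lambda_{ZZ}\,\delta_{ab},\qquad
\delta F_{a\nu\rho\sigma}=-\partial^\mu\Lambda_{aZ}\,\varepsilon_{\mu\nu\rho\sigma},
\end{equation}
where the last equation fixes the sign of $\chi^a$. The action \eqref{sigma} has an $SO(8)$ symmetry, of which only $SO(7)$ is geometric. It is the real subgroup of $SU(8)$, under which $\mathbf{70}=\mathbf{35}_v\oplus\mathbf{35}_c$ with $\phi\in\mathbf{35}_v$. We write $\phi_t$ for the state with polarisation $\phi_{IJ}=t_It_J$.

\subsection{Kaluza--Klein modes}

Now let $Z\in\mathbb R^8$ be a point of the unit sphere, and let $a,b$ refer to an orthonormal tangent frame at $Z$. Let $s(X)$ solve $\Box s=\frac{k(k-6)}{4\ell^2}s$ in AdS$_4$, and take
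\begin{equation}\label{wave}
\Lambda_{IJ}=2\kappa_4\,s(X)\,\mY_k(t,Z)\,t_It_J,\qquad
\mY_k=\sqrt{2^{k-2}\tbinom{k+1}{3}}\;(t\cdot Z)^{k-2}.
\end{equation}
Then \eqref{lift}, together with $h_{\mu a}=0$ and
\begin{equation}\label{extra}
\delta F_{\mu\nu\rho\sigma}=-\frac{k-6}{2\ell}\,\Lambda_{ZZ}\,\varepsilon_{\mu\nu\rho\sigma},
\end{equation}
solves the linearised 11D equations on AdS$_4\times S^7$ exactly. We verify this in appendix \ref{app:lin}. By its mass and $SO(8)$ representation, this is the mode dual to $\mo_k$ \cite{Biran,BZ}, in a convenient gauge. For $k=2$ it is the linearisation of the sphere ansatz in \cite{CLPS}. We use \eqref{wave} to fix the sign of $\mo_k$.

The term \eqref{extra} disappears as $\ell\to\infty$. At every point of the sphere, the mode thus becomes the same flat-space state $\phi_t$, multiplied by $\mY_k(t,Z)$. Its division into metric and three-form parts varies with $Z$.

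It remains to check that $s$ is canonically normalised. Let $d\Omega$ be the invariant measure of total mass one on $S^7$. Wick's theorem for a Gaussian vector in $\mathbb R^8$, divided by the radial moment $2^m(m+3)!/6$, gives
\begin{equation}\label{moment}
\int d\Omega\prod_j(t_j\cdot Z)^{m_j}=\frac{6\prod_jm_j!}{2^m(m+3)!}\sum_{\{d\}}\prod_{i<j}\frac{t_{ij}^{d_{ij}}}{d_{ij}!},\qquad 2m=\sum_jm_j .
\end{equation}
The sum is over integers $d_{ij}=d_{ji}\geq0$ with $\sum_{i\neq j}d_{ij}=m_j$. In particular,
\begin{equation}\label{norm}
t_{12}^2\int d\Omega\;\mY_k(t_1,Z)\,\mY_k(t_2,Z)=t_{12}^k .
\end{equation}
The 11D symplectic product of the solutions \eqref{wave} is invariant under $SO(3,2)\times SO(8)$. By irreducibility it is a constant times $t_{12}^k$ times the Klein--Gordon product of $s$. We may evaluate the constant on wave packets of arbitrarily high frequency. For these the product is that of the flat action \eqref{sigma}, averaged over the sphere, and \eqref{norm} shows that the constant is one.

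\section{Carrollian limit of ABJM correlators}\label{sec:limit}

\subsection{$n$-point functions}

Denote the 11D tree amplitude with four-dimensional momenta, in units $\kappa_4=1$, by
\begin{equation}
M_n=M_n^{(0)}+\ell_{11}^6M_n^{(1)} .
\end{equation}
In appendix \ref{app:loc} we show that, for generic momenta, the tree-level Witten diagrams localise near $\{X_0\}\times S^7$. They reduce there to the flat Feynman diagrams, with $Z$ entering only as a parameter. Inserting the wavefunctions \eqref{K} and \eqref{wave} gives, for all $n\geq4$ and $k_j\geq2$,
\begin{equation}\label{main}
\boxed{\begin{aligned}
\lim_{\ell\to\infty}\kappa_4^{2-n}\an{\Phi_{k_1}\cdots\Phi_{k_n}}
&=\int_0^\infty\prod_{j=1}^n\frac{d\om_j}{2\pi}\,\om_j^{\frac{k_j}2-1}e^{-i\e_j\om_ju_j}\;i(2\pi)^4\delta^{(4)}\Big(\sum_jp_j\Big)\,\mA_n,\\
\mA_n&=\int d\Omega\;M_n(\phi_{t_1},\dots,\phi_{t_n};Z)\prod_{j=1}^n\mY_{k_j}(t_j,Z).
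\end{aligned}}
\end{equation}
Here $M_n$ depends on $Z$ through the identification \eqref{lift}. At fixed $\ell_{11}$ the correlator must be multiplied by $V_7^{n/2-1}$ to have a finite limit. This generalises the factor $V_7$ found at four points in \cite{LRY}.

The two-derivative amplitude $M_n^{(0)}$ follows from the second form of \eqref{sigma}, which makes no reference to $Z$. It can therefore be taken out of the integral, and \eqref{moment} gives
\begin{equation}\label{sugra}
\mA_n^{(0)}=W\,M_n^{(0)}(\phi_{t_1},\dots,\phi_{t_n}),\qquad
W=\frac{6}{(m+3)!}\prod_{j=1}^n\sqrt{\frac{(k_j+1)!\,(k_j-2)!}{6}}\;\sum_{\{d\}}\prod_{i<j}\frac{t_{ij}^{d_{ij}}}{d_{ij}!},
\end{equation}
with $m_j=k_j-2$. One amplitude of $\mathcal N=8$ supergravity thus determines the $n$-point functions of the whole tower.

Two selection rules follow. First, \eqref{sigma} is invariant under $\mT\to\mT^{-1}$, so $\mA_n^{(0)}=0$ for every odd $n$. Second, $W=0$ unless $k_j-2\leq\sum_{i\neq j}(k_i-2)$ for all $j$. The excluded charges are those for which near-extremal supergravity couplings were conjectured to vanish in \cite{DP}.

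\subsection{Four-point functions}

For four distinct labels, define
\begin{equation}\label{Theta}
\Theta_{abcd}=-\frac12\sum_{\text{3 pairings}}t_{ab}t_{cd}\,(s_{ac}s_{bd}+s_{ad}s_{bc}-s_{ab}s_{cd}).
\end{equation}
With four-point kinematics this becomes $\Theta=tu\,t_{12}t_{34}+st\,t_{13}t_{24}+su\,t_{14}t_{23}$. The four-point superamplitude is unique up to a scalar function, and its component on the states $\phi_{t_j}$ is proportional to $\Theta^2$ (appendix \ref{app:det}). Graviton exchange fixes the coefficient of $t_{12}^2t_{34}^2$ in $M_4^{(0)}$ to be $tu/s$. With \eqref{R4} we obtain
\begin{equation}\label{four}
\mA_4=W\,\Theta^2\left(\frac1{stu}+\frac{\ell_{11}^6}{384}\right).
\end{equation}
The first term has the structure found in \cite{AZ,LRY}, with its coefficient now fixed for all charges. The second extends the $R^4$ correction from $k_j=2$ to all charges.

\paragraph{Comparison with CFT data.} Let $\Sigma=\frac12\sum_jk_j$. For a flat amplitude $A(s,t)$ which is homogeneous of degree $a$, the formula of \cite{Penedones} states that the Mellin amplitude, with measure $ds\,dt/(4\pi i)^2$, behaves at large $s,t$ as
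\begin{equation}
\mathcal M\simeq\frac{\pi^{3/2}}2\,\Gamma\Big(\frac{\Sigma-3}2+a\Big)\prod_j\frac{\sqrt{C_{\Delta_j}}}{\Gamma(\Delta_j)}\;A\Big(\frac{2s}{\ell^2},\frac{2t}{\ell^2}\Big).
\end{equation}
Applying it to the two terms of $\kappa_4^2\mA_4$, and using \eqref{constants} and \eqref{dup}, we find
\begin{equation}\label{mellin}
\mathcal M\simeq\frac{2^{\Sigma+2}\,W\,\Theta^2}{\pi^{5/2}c_T\prod_j\sqrt{\Gamma(k_j-1)}}
\left[\frac{\Gamma(\frac{\Sigma-1}2)}{stu}+\frac{\Gamma(\frac{\Sigma+5}2)}{48}\Big(\frac{2^{11}}{3\pi c_T}\Big)^{2/3}\right].
\end{equation}
For charges $(2,2,k,k)$ we have $W=t_{34}^{k-2}$. With $c_T=64\sqrt2N^{3/2}/(3\pi)$, the coefficient of $t_{12}^2t_{34}^k\,tu/s$ is
\begin{equation}
\frac{32\,(k-1)}{\pi^2c_T\,\Gamma(k/2)}=\frac{3\,(k-1)}{2\sqrt2\,\pi N^{3/2}\,\Gamma(k/2)} .
\end{equation}
For every $k$, this is the high-energy coefficient of the bootstrap result of \cite{AZ}, as reproduced in appendix A of \cite{LRY}.\footnote{The supergravity Mellin amplitudes printed in \cite{LRY} have the opposite overall sign, for all $k$. The sign in \eqref{mellin} is the one for which the stress tensor is exchanged with a positive coefficient in $\an{\mo_2\mo_2\mo_2\mo_2}$.} For charges $(2,2,2,2)$, the second term of \eqref{mellin} is
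\begin{equation}
1120\Big(\frac2{9\pi^8}\Big)^{1/3}c_T^{-5/3}\,\Theta^2 ,
\end{equation}
which is the coefficient obtained from supersymmetric localisation \cite{CPY,BCP}.

\subsection{Five-point functions}\label{sec:five}

Since $M_5^{(0)}$ vanishes on scalars, the leading Carrollian five-point function comes from $M_5^{(1)}$. We determine it from supersymmetry and a soft limit, without using the eight-derivative Lagrangian.

\paragraph{Reduction to one component.} In on-shell superspace, with Grassmann variables $\eta_{jA}$, $A=1,\dots,8$, the five-point supersymmetry Ward identities have the general solution \cite{EFK}
\begin{equation}\label{ward}
\delta^{(16)}(Q)\,\mathcal P(\zeta),\qquad\zeta_A=[34]\eta_{5A}+[45]\eta_{3A}+[53]\eta_{4A},
\end{equation}
where $\mathcal P$ is a polynomial with momentum-dependent coefficients. Five-scalar amplitudes have Grassmann degree 20, so they come from the quartic part of $\mathcal P$. Up to the factor $\an{12}^8[34]^4$, its 70 coefficients are the amplitudes $M_5(1^-2^-3^+4^+\varphi)$ of four gravitons and a scalar $\varphi$. It suffices to find these.

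Any residue of $M_5(1^-2^-3^+4^+\varphi)$ contains an amplitude of three gravitons and a scalar, which vanishes by supersymmetry. So $M^{(1)}_5$ is a polynomial of dimension eight, and the helicities force it to be a multiple of $\an{12}^4[34]^4$, as in \cite{EK}. The multiple can be read off at $p_5=0$, where $\varphi$ is a shift of the vacuum.

In a vacuum with constant $\mV$, the 11D Mandelstam invariants are $\mV$ times those in the 4D Einstein frame. The correction in \eqref{R4} is therefore multiplied by
\begin{equation}\label{f}
f=\mV^3=(Z\cdot e^{2\phi}Z)^{-2}=1-4\phi_{ZZ}+12\phi_{ZZ}^2-4(\phi^2)_{ZZ}+\dots,
\end{equation}
independently of $A_{abc}$. Hence
\begin{equation}\label{softfive}
M_5^{(1)}(1^-2^-3^+4^+\varphi)=\frac{\partial_\varphi f}{384}\an{12}^4[34]^4 .
\end{equation}
At the origin, $\partial_\varphi f$ equals $-4(t\cdot Z)^2$ for $\varphi=\phi_t$ and vanishes on the $\mathbf{35}_c$.

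\paragraph{The scalar component.} For each null $t_0\in\mathbb C^8$, appendix \ref{app:det} constructs a solution of the Ward identities of degree 20. Its component $(1^-2^-3^+4^+\varphi)$ is $(t\cdot t_0)^2\an{12}^4[34]^4$ for $\varphi=\phi_t$ and zero on the $\mathbf{35}_c$. Its five-scalar component is $\sum_{i,j=1}^5B_{ij}t_{0i}t_{0j}$, with
\begin{equation}\label{B}
B_{ij}=\Theta_i\Theta_j-\tfrac14\det(s_{ab})_{a,b\leq4}\;\adj(t)_{ij}.
\end{equation}
Here $\Theta_i$ is \eqref{Theta} for the four labels other than $i$, and $\adj(t)$ is the adjugate of the $5\times5$ matrix $(t_{ij})$.

The tensors $t_0^It_0^J$ span the symmetric traceless tensors. We can therefore form a linear combination of these solutions in which $t_0^It_0^J$ is replaced by $-\frac1{96}(Z^IZ^J-\frac18\delta^{IJ})$. This combination reproduces \eqref{softfive}, so it equals the degree 20 part of $M_5^{(1)}$. Then \eqref{main} gives
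\begin{equation}\label{five}
\boxed{\;\mA_5=-\frac{\ell_{11}^6}{96}\sum_{i,j=1}^5B_{ij}\int d\Omega\,\Big[(t_i\cdot Z)(t_j\cdot Z)-\frac{t_{ij}}8\Big]\prod_{l=1}^5\mY_{k_l}(t_l,Z).\;}
\end{equation}
All the integrals are instances of \eqref{moment}.

\paragraph{Examples.} The bracket in \eqref{five} averages to zero, so $\mA_5=0$ for charges $(2,2,2,2,2)$. For charges $(2,2,2,2,4)$ we use $\int d\Omega\,\mY_4(t_5,Z)Z^IZ^J=t_5^It_5^J/\sqrt{40}$. The adjugate term drops out because $\sum_{ij}\adj(t)_{ij}t_{i5}t_{j5}=t_{55}\det t=0$, leaving a perfect square:
\begin{equation}\label{22224}
\mA_5^{2,2,2,2,4}=-\frac{\ell_{11}^6}{192\sqrt{10}}\Big(\sum_{i=1}^4\Theta_i\,t_{i5}\Big)^2 .
\end{equation}
This is nonzero: for $t_1=t_2=t_3$ the sum equals $-s_{45}^2\,t_{14}t_{15}^2$. Since $W=0$ for these charges, a prescription that multiplies a fixed flat amplitude by an overlap of harmonics would miss this correlator.

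\paragraph{Position space.} Let $D_j$ be $(-1)^j$ times the determinant of the four vectors $q_i$, $i\neq j$. Where the $D_j$ are nonzero, momentum conservation sets $\om_j=\lambda|D_j|$ with unit Jacobian, and requires all $\e_jD_j$ to have the same sign. The kernel $\mA_5$ has degree eight in $\lambda$. In this region the right-hand side of \eqref{main} is therefore
\begin{equation}
\frac{i}{2\pi}\,\frac{\Gamma(\Sigma+4)\prod_j|D_j|^{k_j/2-1}}{\big(i\sum_j\e_j|D_j|u_j+0\big)^{\Sigma+4}}\;\mA_5\Big|_{\om_j=|D_j|},\qquad\Sigma=\frac12\sum_{j=1}^5k_j ,
\end{equation}
and it vanishes when the signs differ.

\section{$R$-symmetry of the Carrollian correlators}\label{sec:R}

\subsection{Enhancement in the supergravity approximation}

The argument of appendix \ref{app:loc} applies to any bosonic modes whose wavefunctions tend to $\psi_j(Z)e^{-ip_j\cdot X}$, where $\psi_j(Z)$ is a state of the $\mathcal N=8$ multiplet. The momentum-space kernel of their Carrollian correlator is
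\begin{equation}\label{general}
\mA_n(\psi_1,\dots,\psi_n)=\int d\Omega\;M_n\big(\psi_1(Z),\dots,\psi_n(Z);Z\big).
\end{equation}
We identify the multiplets at different $Z$ by means of the eight Killing spinors. The graviton is independent of $Z$, and by supersymmetry so is the whole stress tensor multiplet. By \eqref{wave}, $\mo_k$ has $\psi=\mY_k\,\phi_t$. The ABJM $R$-symmetry acts as $\psi(Z)\to g\cdot\psi(g^{-1}Z)$.

The amplitude $M_n^{(0)}$ is $SU(8)$ invariant and has no explicit $Z$ dependence. For every $n$, $\mA_n^{(0)}$ is therefore invariant under
\begin{equation}
\psi(Z)\to U\cdot\psi(g^{-1}Z),\qquad U\in SU(8),\quad g\in SO(8),
\end{equation}
with $U$ and $g$ independent. The enhancement is thus
\begin{equation}
\mathfrak{so}(8)_R\subset\mathfrak{su}(8)\oplus\mathfrak{so}(8),
\end{equation}
with $\mathfrak{so}(8)_R$ embedded diagonally. On the stress tensor multiplet the second factor acts trivially, and $\mathfrak{so}(8)_R$ is the real subalgebra of $\mathfrak{su}(8)$ used in \cite{CPY,LRY}. For $k>2$ both factors are needed.

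\subsection{Breaking by the M-theory correction}

The central element $e^{2\pi i/8}\in SU(8)$ acts as $-1$ on every scalar state. It forbids all correlators of an odd number of $\Phi_k$, so \eqref{22224} shows that $SU(8)$ is broken at order $\ell_{11}^6$.

Within the stress tensor multiplet the symmetry survives longer. There \eqref{general} is an $SO(8)$-invariant solution of the supersymmetry Ward identities. At four points every solution is $SU(8)$ invariant. At five points the solution is \eqref{ward}, and the only $SO(8)$-invariant polynomials in $\zeta_A$ are $1$ and $\zeta_1\cdots\zeta_8$. Both are $SU(8)$ invariant. The breaking therefore requires at least six points, and we now show that it occurs there.

Let $S\in\mathbf{35}_v$ and $P\in\mathbf{35}_c$ be real unit-norm states created by the dimension one scalars and the dimension two pseudoscalars. The latter are fluctuations of $A_{abc}$ \cite{Biran}. The $\mathbf{70}$ has a unique invariant bilinear form, so $SU(8)$ would imply the vanishing of
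\begin{equation}
\mathcal D=\mA_6(1^-2^-3^+4^+SS)-\mA_6(1^-2^-3^+4^+PP).
\end{equation}
These amplitudes have Grassmann degree 24, and three-point superamplitudes have degree 8 or 16. The residues therefore involve only three and four-point superamplitudes and the degree 16 and 24 parts of \eqref{ward}. All of these are $SU(8)$ invariant, so the poles cancel in $\mathcal D$. As before, $\mathcal D$ is then a multiple of $\ell_{11}^6\an{12}^4[34]^4$.

We fix the multiple by sending $p_6\to0$. The soft theorem for moduli \cite{WY,CHP} states that a soft scalar acts on the remaining amplitude as the covariant derivative on moduli space.\footnote{The graviton--scalar--scalar vertex adds nothing to this limit. If the soft scalar attaches to an external graviton, the diagram is proportional to $(e\cdot p_6)^2/(p\cdot p_6)$. If it attaches to the external scalar, conservation of the current $J_{\mu\nu}$ formed by the other legs reduces the diagram to $p_6^\mu p_6^\nu J_{\mu\nu}/(p_5\cdot p_6)$. Both vanish as $p_6\to0$.} Equation \eqref{softfive} holds in every vacuum, so
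\begin{equation}
M_6^{(1)}(1^-2^-3^+4^+\varphi\varphi)\to\frac{\nabla_\varphi\nabla_\varphi f}{384}\an{12}^4[34]^4 .
\end{equation}

For $S$, the curves $e^{2r\phi}$ with $\tr\phi^2=1$ are unit-speed geodesics. Using \eqref{f}, together with $\int d\Omega\,\phi_{ZZ}^2=\frac1{40}$ and $\int d\Omega\,(\phi^2)_{ZZ}=\frac18$, we get
\begin{equation}\label{HS}
\int d\Omega\;\nabla_S\nabla_Sf=\frac{24}{40}-1=-\frac25 .
\end{equation}
For $P$, the gradient of $f$ points along $g_{ab}=\mV^{2/7}\delta_{ab}$. Along this direction and a component $c$ of $A_{abc}$, the moduli space metric is $\frac9{14}(d\ln\mV)^2+\mV^{-6/7}dc^2$. Since $f$ is independent of $c$, only the Christoffel symbol contributes, and at every $Z$
\begin{equation}\label{HP}
\nabla_P\nabla_Pf=\frac12\cdot\frac{14}9\cdot\Big(-\frac67\Big)\cdot3=-2 .
\end{equation}
Taking the difference, we conclude that
\begin{equation}\label{six}
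\boxed{\;\mA_6(1^-2^-3^+4^+SS)-\mA_6(1^-2^-3^+4^+PP)=\frac{\ell_{11}^6}{240}\an{12}^4[34]^4 .\;}
\end{equation}

These numbers have an independent check. The mean of \eqref{HS} and \eqref{HP} is the $SU(8)$ singlet part of the soft limit. It must agree with that of the unique $SU(8)$-invariant completion of $R^4$. The mean is $-\frac65$, which is the value extracted from string amplitudes in equation (1.3) of \cite{EK}.

\section{Conclusion}\label{sec:concl}

We have extended the dictionary between Carrollian ABJM correlators and flat-space amplitudes to all multiplicities and charges, with its normalisation and its first M-theory correction. This gives concrete tests for any intrinsic Carrollian construction, such as one based on the action of \cite{BLMZ}. Its correlators must display $\mathfrak{su}(8)\oplus\mathfrak{so}(8)$ at leading order, and must violate it at order $\ell_{11}^6$ by the amounts \eqref{five} and \eqref{six}.

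Our derivation uses the bulk description, and we could compare with independent CFT results only at four points. A bootstrap calculation of $\an{\mo_2\mo_2\mo_2\mo_2\mo_4}$ at order $c_T^{-13/6}$ could test \eqref{22224}, or use it as input. We have also not treated loops, which enter at relative order $c_T^{-1}$. We expect \eqref{main} to persist with $M_n$ the full M-theory amplitude, but loops involve arbitrarily high KK modes and the argument of appendix \ref{app:loc} does not cover them.

\appendix

\section{Linearised field equations}\label{app:lin}

Set $2\ell=1$, so that the background flux is $6\,\mathrm{vol}_4$, and absorb the constant factors of \eqref{wave} into $s$. With $Y=(t\cdot Z)^k$ we have $\Box s=k(k-6)s$, $\nabla^2Y=-k(k+6)Y$ and
\begin{equation}
\Lambda_{ZZ}=sY,\qquad\Lambda_{aZ}=\frac sk\nabla_aY,\qquad
\Lambda_{ab}=\frac{s\,(\nabla_a\nabla_bY+kYg_{ab})}{k(k-1)} .
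\end{equation}
The flux in \eqref{lift} and \eqref{extra} is $\delta F=-\frac1k\,d\big(Y\,i_{\nabla s}\mathrm{vol}_4\big)$, so the Bianchi identity holds. Using $R_{ab}=6g_{ab}$ on the sphere, we find
\begin{equation}
h^a{}_a=-\tfrac43sY,\qquad h^M{}_M=\tfrac43sY,\qquad\nabla^bh_{ab}=\big(\tfrac23+\tfrac6k\big)s\nabla_aY .
\end{equation}
The vector $D_M=\nabla^Nh_{MN}-\frac12\nabla_Mh^N{}_N$ thus has $D_\mu=0$ and $D_a=\frac6ks\nabla_aY$. Let $b$ be the component $F_{0123}$ in an orthonormal frame of the perturbed metric. Its variation is
\begin{equation}
\delta b=-(k-6)sY-3h^\mu{}_\mu=-(k+2)sY .
\end{equation}

\paragraph{Three-form equation.} The term $F\wedge F$ vanishes at linear order, because $\delta F$ has at least three legs along AdS$_4$. The component $\nabla_MF^{M\nu\rho a}$ is the curl of a gradient and vanishes. The component $\nabla_MF^{M\nu\rho\sigma}$ is proportional to the AdS gradient of
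\begin{equation}
\delta b+3h^a{}_a-\frac sk\nabla^2Y=\big[-(k+2)-4+(k+6)\big]sY=0 .
\end{equation}
The other components vanish trivially.

\paragraph{Einstein equation.} To linear order the equation reads $R_{\mu\nu}=-\frac13b^2g_{\mu\nu}$, $R_{ab}=\frac16b^2g_{ab}$ and $R_{\mu a}=\frac1{12}F_{\mu\nu\rho\sigma}F_a{}^{\nu\rho\sigma}=3\nabla_\mu\Lambda_{aZ}$. The variation of the Ricci tensor is $\frac12\Delta_Lh_{MN}+\nabla_{(M}D_{N)}$. The Lichnerowicz operator commutes with $\nabla_a\nabla_b$ acting on scalars, so $\Delta_Lh=[k(k+6)-k(k-6)]h=12k\,h$. The three equations become
\begin{align}
6k\,h_{\mu\nu}&=-4\,\delta b\,g_{\mu\nu}-12h_{\mu\nu},\\
6k\,h_{ab}+\tfrac6ks\nabla_a\nabla_bY&=2\,\delta b\,g_{ab}+6h_{ab},\\
\tfrac12\nabla_\mu D_a&=\tfrac3k\nabla_\mu s\,\nabla_aY .
\end{align}
Both sides of the first equal $4k\,sYg_{\mu\nu}$. The second holds because $6(k-1)h_{ab}=-s[\frac6k\nabla_a\nabla_bY+2(k+2)Yg_{ab}]$. The third follows from the value of $D_a$.

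\section{Localisation of tree-level Witten diagrams}\label{app:loc}

In units of the AdS radius, the propagators and vertices do not depend on $\ell$. It enters only through overall couplings and through the sources, whose frequencies are $\om\ell$. We call a field \emph{negligible} if it and its derivatives are $O(\ell^{-r})$ for every $r$. As usual, we take renormalised tree diagrams to be distributions in their inputs. A diagram with one negligible input and the others polynomially bounded is then negligible. At fixed external charges, $SO(8)$ invariance allows only finitely many KK modes on each internal line.

Put $X_0$ at global time $\tau=0$, so that the sources concentrate at $\tau=\pm\pi/2$. We compute the time-ordered correlator on the real segment $|\tau|\leq3\pi/4$, with Euclidean caps preparing the vacuum \cite{SvR}.

\paragraph{External legs.} Smearing \eqref{K} as in section \ref{sec:carroll} gives an oscillatory integral with phase $\e\om u-\lambda P\cdot X$. On other sheets of the propagator only a constant phase and the sign of $\lambda$ change. Stationarity in $\om$ sets $u=0$, and stationarity in $\lambda,z,\bar z$ then sets $X^\mu\propto q^\mu$. Away from these null rays the wavefunction is negligible. It is also negligible inside the caps, where the propagator is smooth.

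By \eqref{generic}, different operators have disjoint supports in $z$. Their rays meet only at $X^\mu=0$, and the only such point on the real segment is $X_0$. Any product of two wavefunctions is thus negligible away from $X_0$. In particular, boundary interactions do not contribute, and we may use any gauge for the external legs.

Near $X_0$ the integrals over $u$ and $\om$ can be done, with the result
\begin{equation}\label{beam}
s_j(X)=\int d\lambda\,d^2z\;\lambda^{k_j/2-1}e^{-i\e_j\lambda q\cdot X}
\left[\exp\Big(-\frac{i\e_j\lambda\,n\cdot X}{2\ell^2}\partial_\om^2\Big)g_j\right]_{\om=\lambda X^4/\ell}.
\end{equation}
The bracket has an asymptotic expansion in $1/\ell$, with coefficients smooth in $X/\ell$, and equals $g_j(\lambda,z,\bar z)$ at $X_0$. The fields \eqref{lift} and \eqref{extra} have the same form.

We also need a three-form potential that stays bounded as $\ell\to\infty$. Let $\xi$ be the Killing vector that extends $\partial_u$; it tends to $n$ near $X_0$. The Lie derivative $\mathcal L_\xi$ multiplies $g_j$ by $\pm i\om$, so it is invertible on our wavefunctions. By Cartan's formula, $i_\xi\mathcal L_\xi^{-1}\delta F$ is a potential of the required form.

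\paragraph{Internal lines.} We sum the diagrams by the Berends--Giele recursion \cite{BG}. Let $\Psi_I$ be the part of the classical solution that is linear in each source $j\in I$. It obeys $L\Psi_I=-J_I$, where $J_I$ is the sum of the vertices evaluated on partitions of $I$ into at least two parts. The lower-order equations make $J_I$ conserved. We may therefore solve in de Donder and Lorenz gauge, where the principal part of $L$ is the wave operator.

We claim that for $2\leq|I|\leq n-2$, up to a negligible field, $\Psi_I$ is supported in a region $|X^\mu|<\delta\ell$ around $X_0$ and has the form
\begin{equation}\label{current}
\Psi_I=\int\prod_{j\in I}d\om_j\,d^2z_j\;a_I(p;X/\ell,Z)\,e^{-ip_I\cdot X}.
\end{equation}
Here $\delta$ is small and fixed, and $a_I$ is an asymptotic series in $1/\ell$ with smooth coefficients, compactly supported in generic momenta.

First observe that \eqref{current} decays faster than any power of $|X^\mu|$, uniformly in $\ell$. Indeed, the gradient of $p_I\cdot X$ with respect to $(\om_j,z_j,\bar z_j)$ is bounded below by a constant times $|X^\mu|$, because $X^\mu$ cannot be parallel to two different $q_j$. Repeated integration by parts gives the decay. A cutoff at $|X^\mu|\sim\delta\ell$ therefore has a negligible effect.

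By induction, starting from \eqref{beam}, $J_I$ has the form \eqref{current}. Acting on such an expression, $L$ multiplies $a_I$ by $-g^{\mu\nu}p_{I\mu}p_{I\nu}$, up to terms of order $1/\ell$. These terms contain the connection, the background flux, and all derivatives of $a_I$, including those along the sphere. By \eqref{generic}, the leading factor is bounded away from zero for small $\delta$. We can thus solve for $a_I$ algebraically, order by order in $1/\ell$.

This approximate solution has compact support, so it obeys all the boundary conditions. It differs from $\Psi_I$ by the propagator applied to a negligible source, which proves the claim.

\paragraph{The limit.} The correlator is $i\int\sqrt{-g}\;\Psi_n\cdot J_{\{1,\dots,n-1\}}$. By the uniform decay, we may set $X/\ell=0$ in the coefficients and keep their leading terms. The recursion for these terms is the flat 11D Berends--Giele recursion with momenta $(p_j,0)$. It contains no derivatives with respect to $Z$, so it gives $M_n$ evaluated on the polarisations at the point $Z$.

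The integral over $X$ gives $(2\pi)^4\delta^{(4)}(\sum_jp_j)$, and the integral over the sphere gives $V_7\int d\Omega$. The couplings combine to $\kappa_4^nV_7/\kappa^2=\kappa_4^{n-2}$. This is \eqref{main}, or \eqref{general} for other polarisations.

The argument does not depend on the number of derivatives in a vertex, so it covers one insertion of $R^4$. Around AdS$_4\times S^7$ that correction also has terms below quartic order, which carry background field strengths. The cubic terms are $O(\ell_{11}^6/\ell)$. The quadratic terms are $O(\ell_{11}^6/\ell^2)$ and leave the protected dimensions unchanged. Acting over a time of order $\ell$, they alter an external leg by at most $O(\ell_{11}^6/\ell)$. The linear terms shift the background at relative order $(\ell_{11}/\ell)^6$. None of these survives the limit.

\section{Scalar components of the contact superamplitude}\label{app:det}

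Choose null vectors $t_0,t'$ with $t_0\cdot t'=1$. The $\mathfrak{so}(8)$ generator that rescales them splits the eight variables $\eta_A$ into two sets of four. Fourier transform one set, obtaining variables $(\eta,\tilde\eta)$ such that the component at $\eta=\tilde\eta=0$ is the state $\phi_{t'}$. Consider
\begin{equation}\label{contact}
\delta^{(8)}\Big(\sum_j\lambda_j\eta_j\Big)\,\delta^{(8)}\Big(\sum_j\tilde\lambda_j\tilde\eta_j\Big).
\end{equation}
This is the contact superamplitude of $\varphi^{n-4}R^4$ (compare \cite{EK}). The multiplicative supercharges annihilate it trivially, and the others do so by momentum conservation. It is a polynomial of dimension eight, with degree $4n$ in the original Grassmann variables.

For $n=4$ it is the unique four-point structure. For $n=5$ and $p_5=0$ it is the same structure, with no dependence on $\eta_5,\tilde\eta_5$. It then extracts the $\phi_{t'}$ component of the fifth state, which is the inner product of that state with $\phi_{t_0}$. This equals $(t\cdot t_0)^2$ on $\phi_t$ and zero on the $\mathbf{35}_c$. The four-graviton component is a constant times $\an{12}^4[34]^4$, so this fixes it for all $p_5$, as used in section \ref{sec:five}.

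\paragraph{A determinant.} Rescale the $t_j$ so that $t_{0j}=1$. Then $t_j=t'+w_j-\frac12w_j^2\,t_0$ with $w_j\in\mathbb C^6$, and $t_{ij}=-\frac12(w_i-w_j)^2$. The null rotation taking $t'$ to $t_j$ acts on the superamplitude as $\exp(\partial_{\eta_j}\,w_j\!\cdot\!\Sigma\;\partial_{\tilde\eta_j})$, where $\Sigma_m$ are the chiral $4\times4$ gamma matrices of $SO(6)$. We write the delta functions in \eqref{contact} as Grassmann integrals, apply these operators, and set $\eta_j=\tilde\eta_j=0$. What remains is a Gaussian integral. Up to an $n$-independent constant, the component on $\phi_{t_1},\dots,\phi_{t_n}$ is
\begin{equation}
K_n=\tfrac1{16}\det\big(E^{\mu m}\,\sigma_\mu\otimes\Sigma_m\big),\qquad E^{\mu m}=\sum_jp_j^\mu w_j^m .
\end{equation}

Complex $SO(4)\times SO(6)$ rotations bring a generic $E$ to diagonal form, with entries $e_0,\dots,e_3$. The matrix is then $e_0+\sum_{r=1}^3e_r\Gamma_r$. The $\Gamma_r$ commute and square to one, and their nontrivial products are traceless. So each choice of signs for their eigenvalues occurs once, and
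\begin{equation}\label{det}
16K_n=\prod_{\pm}(e_0\pm e_1\pm e_2\pm e_3)=\big(2\tr G^2-(\tr G)^2\big)^2-64\det G .
\end{equation}
Here $G^\mu{}_\nu=E^{\mu m}E_{\nu m}=\sum_{i,j}p_i^\mu p_{j\nu}\,t_{ij}$, where the last step uses momentum conservation.

\paragraph{Evaluation.} Expanding the traces gives
\begin{equation}
2\tr G^2-(\tr G)^2=\frac14\sum_{a,b,c,d}t_{ab}t_{cd}\,(s_{ac}s_{bd}+s_{ad}s_{bc}-s_{ab}s_{cd})=-4\sum_{a<b<c<d}\Theta_{abcd},
\end{equation}
since terms with a repeated label vanish. For $n=4$ the momenta span three dimensions, so $\det G=0$ and $K_4=\Theta^2$.

For $n=5$ we have $E=\sum_{a\leq4}p_a(w_a-w_5)$, and therefore
\begin{equation}
\det G=\tfrac1{16}\det(s_{ab})_{a,b\leq4}\;\det\big((t_a-t_5)\cdot(t_b-t_5)\big)_{a,b\leq4}.
\end{equation}
The last factor is minus the Gram determinant of $t_0,\dots,t_5$, as one sees in the basis $(t_0,t_5,t_a-t_5)$. Expanding that Gram determinant along the row and column of $t_0$ shows that the factor equals $\sum_{i,j}\adj(t)_{ij}t_{0i}t_{0j}$. Substituting in \eqref{det} and restoring the $t_{0j}$ by homogeneity, we obtain
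\begin{equation}
K_5=\Big(\sum_i\Theta_i\,t_{0i}\Big)^2-\frac14\det(s_{ab})_{a,b\leq4}\sum_{i,j}\adj(t)_{ij}\,t_{0i}t_{0j},
\end{equation}
which is \eqref{B}.

\end{document}
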